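\documentclass[12pt,reqno]{amsproc}

\usepackage[margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\polar}{\mathrm{P}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\spc}{\hspace*{0.25in}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}

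\title{Real Parts of Whitney Stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Helmer, Leykin and Nanda that a complex Whitney stratification defined by real polynomials restricts to a Whitney stratification of the real points. The proof uses the implicit function theorem and the fact that taking real parts does not increase distances. We also revisit the algorithms to which the theorem was applied. The polar algorithm fails, as printed, on a union of three planes, and we supply a replacement with a direct proof of correctness.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial equations are much easier to manipulate over $\CC$ than over $\RR$. A natural way to decompose a real variety into manifolds is therefore to decompose the complex solutions of its equations, and then discard the points which are not real. It is not obvious that the pieces will still fit together well, since $\RR^n$ is not transverse to any complex submanifold of positive codimension that it meets. Helmer, Leykin and Nanda \cite{hln} showed that they do, provided the pieces have real equations. Our purpose is to explain why in a few lines.

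\subsection*{Whitney Stratifications} The regularity to be preserved is the one introduced in \cite{whitney}.

\begin{definition}\label{def:B}
Let $M$ and $N$ be smooth submanifolds of a Euclidean space. The pair $(M,N)$ satisfies {\bf Condition (B)} if for each $y\in N$ we have
\begin{equation}\label{eq:B}
\dist(p-q,\,T_pM)=o(|p-q|)\quad\text{as distinct points $p\in M$ and $q\in N$ tend to $y$.}
\end{equation}
\end{definition}

The usual wording asks that $\ell\subset T$ whenever the secants $[p_k,q_k]$ converge to $\ell$ and the spaces $T_{p_k}M$ converge to $T$. The two are equivalent because Grassmannians are compact and the distance from a unit vector to a subspace is continuous in both. When $M$ is a complex manifold, so that $T$ is a complex subspace, it does not matter whether real or complex secants are used.

A flag $X_\bullet=(\varnothing=X_{-1}\subset X_0\subset\cdots\subset X_d=X)$ of real or complex varieties is a {\em Whitney stratification} of $X$ if each $X_i-X_{i-1}$ is empty or a (real or complex) submanifold of dimension $i$, and if the connected components of these differences, called {\em strata}, form a locally finite family in which every pair satisfies Condition (B).

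\subsection*{This Paper} The central result of \cite{hln} is its Theorem 4.3, which passes from complex to real stratifications.\footnote{Our numbering follows the version of \cite{hln} which contains the algorithm {\bf WhitneyPolar}.} We prove it, with no added hypotheses, as Theorem \ref{thm:main}. The argument has two steps:
\begin{enumerate}
\item near a real point, a complex stratum is the graph of a map which commutes with conjugation, so its real locus is the graph of the same map over the real vectors; and
\item the real tangent space is then the real part of the complex one, so the left side of \eqref{eq:B} cannot grow when we pass to real loci.
\end{enumerate}
The proof in \cite{hln} goes through two preliminary results. It passes to irreducible components, obtains the dimension of the real locus from a theorem of real algebraic geometry \cite[Theorem 12.6.1]{marshall}, deduces smoothness from the equality of real and complex dimensions, and finally complexifies limits of secants and tangent spaces. Here smoothness, dimension and tangent spaces are all read off from one graph, and Condition (B) is a single inequality.

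The theorem is applied in \cite[Corollary 4.4]{hln} to two complex algorithms, {\bf WhitStrat} and {\bf WhitneyPolar}. We recover the statement about {\bf WhitStrat} in Corollary \ref{cor:alg}, taking its correctness over $\CC$ from \cite{hn} just as \cite{hln} does. We cannot recover the statement about {\bf WhitneyPolar}, because it is false as printed (Example \ref{ex:planes}). In its place we give a different polar algorithm and prove it correct over both fields (Corollary \ref{cor:polar}). It too works in the original $n$ variables and needs no primary decomposition.

\subsection*{Related Work} Theorem \ref{thm:main} is used in \cite{dlyz,hm}, and we know of no written proof other than that of \cite{hln}. The conjugation invariance of tangent spaces already appears in \cite[Lemma 4.1]{hln}. Step (1) is a linear instance of the classical fact that the fixed set of a compact group action is a submanifold \cite[Chapter VI]{bredon}, and metric forms of Whitney's conditions go back at least to \cite{hironaka}. Our contribution is to observe that these suffice.

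The ideas behind the replacement algorithm are also classical. The blowup of the conormal space, the local computation on it and the role of its fiber dimensions come from Teissier \cite{teissier}, Henry and Merle \cite{henrymerle}, and L\^e and Teissier \cite{lt}; see also \cite{gk}. The polar variety we use is essentially the one which Gaffney attaches to the product of an ideal with a Jacobian module \cite{gaffney}. The recursion on dimension is Whitney's, made effective by other means in \cite{dj,hn}.

\subsection*{Roadmap} Section \ref{sec:real} contains the whole proof of the main theorem, followed by its consequences for morphisms and algorithms. Section \ref{sec:polar}, on which that proof does not depend, contains the counterexample and the replacement algorithm.

\section{Real Stratifications}\label{sec:real}

Write $\sigma:\CC^n\to\CC^n$ for complex conjugation and $\re=\frac12(1+\sigma)$ for the real part. The first is an isometry of $\CC^n=\RR^{2n}$, and the second is the orthogonal projection onto $\RR^n$.

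\subsection{Real Varieties} Given ideals $I_0\supset I_1\supset\cdots\supset I_d$ of $\RR[x_1,\ldots,x_n]$, let $X_i(\CC)\subset\CC^n$ be the zero set of $I_i$ and let $X_i=X_i(\CC)\cap\RR^n$. We abbreviate $X_d$ to $X$.

\begin{theorem}\label{thm:main}
If $X_\bullet(\CC)$ is a Whitney stratification of $X(\CC)$, then $X_\bullet$ is a Whitney stratification of $X$.
\end{theorem}

\begin{proof}
The complex manifold $S=X_i(\CC)-X_{i-1}(\CC)$ is $\sigma$-invariant, and its real locus is $R=X_i-X_{i-1}$. Fix $p\in R$ and put $T=T_pS$. Since $\sigma$ is an isometry which fixes $p$ and preserves $S$, it preserves $T$ and $T^\perp$. By the implicit function theorem, there are open balls $U\subset T$ and $V\subset T^\perp$ centred at $0$, and a smooth map $\phi:U\to V$ with $\phi(0)=0$ and $d\phi_0=0$, such that
\[
S\cap(p+U+V)=\set{p+u+\phi(u)\mid u\in U}.
\]
The left side is $\sigma$-invariant, so $\phi(\sigma u)=\sigma\phi(u)$. Hence $p+u+\phi(u)$ is real if and only if $u$ is real. Near $p$, therefore, $R$ is the graph of $\phi$ over $U\cap\RR^n$. Thus $R$ is a submanifold with
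\begin{equation}\label{eq:tangent}
T_pR=T\cap\RR^n=\re(T_pS),
\end{equation}
and its dimension is $i$ because $T=T_pR\oplus\sqrt{-1}\,T_pR$.

Now let $M$ and $N$ be strata of $X_\bullet$. Being connected, they lie in strata $M'$ and $N'$ of $X_\bullet(\CC)$. For $p\in M$ and $q\in N$, the map $\re$ fixes $p-q$, sends $T_pM'$ onto $T_pM$ by \eqref{eq:tangent}, and does not increase distances. So
\[
\dist(p-q,\,T_pM)\;\leq\;\dist(p-q,\,T_pM'),
\]
and \eqref{eq:B} for $(M',N')$ gives \eqref{eq:B} for $(M,N)$. Finally, the strata are finite in number, since a semialgebraic set has finitely many connected components \cite[Theorem 2.4.5]{bcr}.
\end{proof}

\subsection{Real Algebraic Morphisms} A map between Whitney stratified sets is {\em stratified} if it sends each stratum submersively into a stratum. The identity \eqref{eq:tangent} also yields \cite[Theorem 4.5]{hln}.

\begin{corollary}
Let $X_\bullet(\CC)$ and $Y_\bullet(\CC)$ be Whitney stratifications defined by real polynomials. If a polynomial map $f:X(\CC)\to Y(\CC)$ with real coefficients is stratified, then so is its restriction $X\to Y$.
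\end{corollary}

\begin{proof}
A real stratum $M$ lies in a complex stratum $M'$, which $f$ sends submersively into a complex stratum $N'$. The set $f(M)$ is real and connected, so it lies in one real stratum $N\subset N'$. At $p\in M$ the derivative $df_p$ is a real matrix and commutes with $\re$. Hence
\[
df_p(T_pM)=\re\big(df_p(T_pM')\big)=\re(T_{f(p)}N')=T_{f(p)}N. \qedhere
\]
\end{proof}

\subsection{Real Outputs} A complex variety is defined by real polynomials if and only if it is $\sigma$-invariant. Indeed, the ideal of an invariant variety is closed under conjugating coefficients, so it is generated by the real and imaginary parts of its generators. This lets us treat the algorithms of \cite[Sections 2.1 and 3.3]{hln} without examining how their steps are implemented.

\begin{corollary}\label{cor:alg}
Run {\bf WhitStrat}, or {\bf WhitneyPolar} with a real flag of linear spaces, on a variety $X(\CC)$ defined by real polynomials. Then every variety in the output is defined by real polynomials. So if the output is a Whitney stratification of $X(\CC)$, its real points form a Whitney stratification of $X$.
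\end{corollary}

\begin{proof}
Both algorithms build their output from $X(\CC)$ by repeating the following operations: taking unions, intersections and singular loci; taking polar varieties along the given flag; taking the union of all irreducible components of a given dimension; and taking the union of all projections to $\CC^n$, of a given dimension, of the varieties of the associated primes of $I_{\Con(Z)}+I_Y$. Here $Y$ and $Z$ are varieties already constructed, and $\Con(Z)$ is the conormal variety. Each operation preserves $\sigma$-invariance. In the last two, $\sigma$ may move individual components or primes, but it permutes the family over which the union is taken. Now apply Theorem \ref{thm:main}.
\end{proof}

It is shown in \cite{hn} that {\bf WhitStrat} returns a Whitney stratification of any pure dimensional complex variety, so the proviso in the last sentence of Corollary \ref{cor:alg} is met for that algorithm.

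\section{Whitney Stratifications from Polar Varieties}\label{sec:polar}

For {\bf WhitneyPolar} the proviso can fail. The following example concerns the algorithm as printed in \cite{hln}, where singular loci are reduced varieties. We make no claim about its software implementation.

\begin{example}\label{ex:planes}
Let $X\subset\RR^4$ be the union of the planes
\[
\Pi_1=\spn(e_1,e_2),\qquad \Pi_2=\spn(e_1,e_3),\qquad \Pi_3=\spn(e_2+e_3,\,e_4),
\]
and let $X(\CC)$ be the union of their complex spans. The first two planes meet in the line $\Lambda=\spn(e_1)$, and the third meets them only at $0$. So the singular locus of $X(\CC)$ is $\Lambda(\CC)$, which is smooth. The tangent spaces of $X(\CC)$ and $\Lambda(\CC)$ at smooth points take finitely many values, so their generic polar varieties of positive codimension are all empty. Apart from $X(\CC)$ itself, {\bf WhitneyPolar} records only singular loci, such polar varieties, and intersections with such polar varieties. It therefore returns $\varnothing\subset\Lambda(\CC)\subset X(\CC)$, with no stratum of dimension zero.

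Now take $p_k=k^{-2}e_4$ in $\Pi_3-\set{0}$ and $q_k=k^{-1}e_1$ in $\Lambda$. The secants tend to $\Lambda$, which does not lie in $\Pi_3$. So Condition (B) fails at $0$, over both $\RR$ and $\CC$. The trouble originates in \cite[Lemma 3.5]{hln}: the polar curve is empty, yet the multiplicity of $X(\CC)$ jumps from $2$ along $\Lambda(\CC)$ to $3$ at the origin.
\end{example}

\subsection{Polar Varieties and Condition (B)} The remedy is to let the polar variety depend on the smaller stratum too. Let $Y,Z\subset\CC^n$ be pure dimensional varieties with $k:=\dim Y<\dim Z$. We do not assume that $Y\subset Z$. Let the entries of the column vector $g=(g_1,\ldots,g_s)$ generate the radical ideal $I_Y$, put $r=n-1-k$, and choose $n\times s$ matrices $A_1,\ldots,A_r$.

\begin{definition}
The {\bf polar variety of the pair} $(Z,Y)$ is
\[
\polar(Z,Y):=\overline{\set{x\in Z_\reg-Y \mid T_xZ+\spn\big(A_1g(x),\ldots,A_rg(x)\big)\neq\CC^n}}.
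\]
\end{definition}

Its equations are found by one saturation in $\CC[x_1,\ldots,x_n]$. Let $c=n-\dim Z$, and let $\mathbf{J}$ be the Jacobian matrix of a generating set of the radical ideal $I_Z$. Write $J$ and $K$ for the ideals of $c\times c$ minors of $\mathbf{J}$ and of $\mathbf{J}\cdot[A_1g\ \cdots\ A_rg]$ respectively. Since $T_xZ=\ker\mathbf{J}(x)$ on $Z_\reg$, we have
\begin{equation}\label{eq:polar}
\polar(Z,Y)=\bV_\CC\big((I_Z+K):(J\cdot I_Y)^\infty\big).
\end{equation}

\begin{theorem}\label{thm:polar}
For generic $A_1,\ldots,A_r$, the variety $P=\polar(Z,Y)$ meets $Y$ in dimension less than $k$, and the pair $(Z_\reg-Y,\;Y_\reg-P)$ satisfies Condition (B).
\end{theorem}

\begin{proof}
Both claims are trivial if $Z=\CC^n$, so assume otherwise.

\smallskip
\noindent{\em Step 1: fiber dimensions.} Let $E^\circ\subset\CC^n\times\PP^{s-1}\times(\PP^{n-1})^*$ consist of the triples $(x,[v],[\xi])$ for which $x\in Z_\reg-Y$, $[v]=[g(x)]$, and the linear form $\xi$ vanishes on $T_xZ$. Its closure $E$ has pure dimension $n-1$, and the projection $\pi:E\to\CC^n$ is proper. Where $v_i\neq0$, the set $D=\pi^{-1}(Y)$ is cut out of $E$ by the single equation $g_i(x)=0$. As $D$ misses $E^\circ$, it is empty or of pure dimension $n-2$.

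Let $H\subset E$ be defined by the $r$ equations $\xi(A_iv)=0$. These are generic hyperplanes for the Segre embedding of $\PP^{s-1}\times(\PP^{n-1})^*$. Every component of $H$ has dimension at least $n-1-r=k$, whereas genericity gives
\[
\dim(H-E^\circ)\leq\dim(E-E^\circ)-r\leq k-1.
\]
So $H\cap E^\circ$ is dense in $H$. Its image under $\pi$ is the set whose closure defines $P$, whence $\pi(H)=P$ by properness. It follows that $Y\cap P=\pi(H\cap D)$ has dimension less than $k$. Moreover, for $y\in Y-P$ the projective variety $\pi^{-1}(y)$ misses an intersection of $r$ hyperplanes, so
\begin{equation}\label{eq:fiber}
\dim\pi^{-1}(y)\leq r-1=(n-2)-k.
\end{equation}

\smallskip
\noindent{\em Step 2: a local computation.} Fix $y\in Y_\reg-P$, and restrict everything to a small neighbourhood of $y$ which misses $P$. Choose holomorphic coordinates $(t,z)\in\CC^k\times\CC^{n-k}$ in which $Y=\set{z=0}$. Condition (B) does not depend on the coordinates \cite[\S2]{mather}. We have $g=Gz$ for a holomorphic matrix $G$ of rank $n-k$, so up to isomorphism we may replace $[g(x)]$ by $[z]$ in the definition of $E$. Writing $\xi=\tau\cdot dt+\zeta\cdot dz$, we claim that
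\begin{equation}\label{eq:claim}
\tau=0\quad\text{and}\quad\zeta\cdot v=0\quad\text{on }D.
\end{equation}

Let $\widetilde E\to E$ be the normalisation and $\widetilde D$ the preimage of $D$, which has pure dimension $n-2$. It suffices to check \eqref{eq:claim} on a dense subset of $\widetilde D$. Normalisation is finite, so by \eqref{eq:fiber} the map $t$ has generic rank $k$ on every component of $\widetilde D$. Also $\widetilde E$ is smooth in codimension one. Hence there is a dense set of points of $\widetilde D$ at which $\widetilde E$ and $\widetilde D$ are smooth and $t|_{\widetilde D}$ is a submersion.

Near such a point, choose coordinates $(t,u,w)$ on $\widetilde E$ with $\widetilde D=\set{u=0}$, and nowhere vanishing holomorphic representatives $v$ and $\xi$. Then $z$ is the product of $v$ with a function which vanishes exactly on $\widetilde D$. After rescaling $v$, we have $z=u^\mu v$ with $\mu\geq1$. The form $\tau\cdot dt+\zeta\cdot dz$ vanishes on $E^\circ$ by the definition of $\xi$, and hence on $\widetilde E$. Evaluating it on $\partial/\partial t_i$ and on $\partial/\partial u$ gives
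\[
\tau_i=-u^\mu\,\zeta\cdot\frac{\partial v}{\partial t_i}\qquad\text{and}\qquad \mu\,\zeta\cdot v=-u\,\zeta\cdot\frac{\partial v}{\partial u}.
\]
Setting $u=0$ proves \eqref{eq:claim}.

\smallskip
\noindent{\em Step 3: Condition (B).} Let $p_\nu=(t_\nu,z_\nu)\in Z_\reg-Y$ and $q_\nu\in Y$ tend to $y$. Suppose that $T_{p_\nu}Z\to T$ and that $(p_\nu-q_\nu)/|p_\nu-q_\nu|\to(a,b)$. Passing to a subsequence, we have $[z_\nu]\to[v]$, and then $b\in\CC v$. Any nonzero form $\xi$ vanishing on $T$ is a limit of forms vanishing on $T_{p_\nu}Z$, so $(y,[v],[\xi])\in D$. By \eqref{eq:claim}, we get $\xi(a,b)=\tau\cdot a+\zeta\cdot b=0$. Hence $(a,b)\in T$.
\end{proof}

\subsection{The Algorithm} Each polar variety below is formed with freshly chosen generic matrices, and is taken to be empty if either argument is empty. As with {\bf WhitneyPolar}, an implementation would choose these constants at random.

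\medskip
\begin{center}
\begin{tabular}{|r|l|}
\hline
~ & {\bf PolarStrat}$(X)$\\
\hline
~ & {\bf Input:} A variety $X\subset\CC^n$ of dimension $d$.\\
~ & {\bf Output:} A flag $X_\bullet$ on $X$.\\
\hline
1 & {\bf Set} $X_d:=X$\\
2 & {\bf For each} $k$ in $(d,d-1,\ldots,0)$\\
3 & \spc {\bf Set} $Y_k:=$ the union of the $k$-dimensional components of $X_k$\\
4 & \spc {\bf Set} $W_k:=$ the union of the other components of $X_k$\\
5 & \spc {\bf Set} $X_{k-1}:=W_k\cup(Y_k)_\sing\cup\bigcup_{j>k}\big(Y_k\cap\polar(Y_j,Y_k)\big)$\\
6 & {\bf Return} $X_\bullet$\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{corollary}\label{cor:polar}
The output of {\bf PolarStrat} is a Whitney stratification of its input. If the input is defined by real polynomials, then all choices can be made real, and the real points of the output form a Whitney stratification of the real points of the input.
\end{corollary}

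\begin{proof}
By Theorem \ref{thm:polar} and descending induction, $\dim X_{k-1}<k$ for each $k$. The difference $X_k-X_{k-1}$ is a Zariski open subset of $(Y_k)_\reg$, so it is empty or a $k$-dimensional manifold with finitely many components. For $j>k$, the set $X_j-X_{j-1}$ is open in $(Y_j)_\reg-Y_k$, while $X_k-X_{k-1}$ is open in $(Y_k)_\reg-\polar(Y_j,Y_k)$. So Theorem \ref{thm:polar} gives Condition (B) for strata $(M,N)$ with $\dim M>\dim N$. For every other pair, either $M=N$ and \eqref{eq:B} holds by smoothness, or $\overline M$ misses $N$ and \eqref{eq:B} is vacuous.

Real matrices are Zariski dense among complex ones, so the generic $A_i$ may be chosen real. If $X_d,\ldots,X_k$ are $\sigma$-invariant, then so are $Y_d,\ldots,Y_k$ and $W_k$, and we may use real generators for their ideals. By \eqref{eq:polar}, $X_{k-1}$ is then $\sigma$-invariant as well. Theorem \ref{thm:main} completes the proof.
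\end{proof}

\begin{remark}
In Example \ref{ex:planes}, the variety $\polar(X(\CC),\Lambda(\CC))$ is the zero set of a nonzero quadratic form on $\Pi_3(\CC)$. It meets $\Lambda(\CC)$ exactly at the origin, so {\bf PolarStrat} finds the missing stratum.
\end{remark}

\end{document}
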